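\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,float}

\def\eps{\varepsilon}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\M{{\cal M}}
\def\maq{maximally nonassociative quasigroup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Maximal nonassociativity via prolongation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quasigroup is maximally nonassociative when $(xy)z=x(yz)$ holds only
for $x=y=z$. Lison\v{e}k proved that such quasigroups exist for a large
set of orders, which includes every prime $p\ge 13$. The known proofs
combine the Weil bound with an extensive computer search. We give a proof
that needs neither. It rests on an elementary construction that passes
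from orders $m$ and $t$ to order $8m+t$, and on a table of small fields
that can be checked by hand. The construction also shows that maximally
nonassociative quasigroups exist for all sufficiently large orders.
\end{abstract}

\section{Maximally nonassociative quasigroups}

A finite set with a binary operation is a {\em quasigroup} if the table of
the operation is a Latin square. It is {\em idempotent} if $xx=x$ for
all~$x$. A triple $(x,y,z)$ is {\em associative} if $(xy)z=x(yz)$. A
quasigroup of order $n$ has at least $n$ associative triples, and it is
{\em maximally nonassociative} if it has exactly~$n$. By a result of Kepka
\cite{K}, this happens precisely when the quasigroup is idempotent and its
only associative triples are the constant ones, $(x,x,x)$. We work with the
latter description throughout, and we write $\M$ for the set of orders of
\maq s. Trivially $1\in\M$.

Gro\v{s}ek and Hor\'ak \cite{GH} conjectured that $\M=\{1\}$. Dr\'apal and
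Valent \cite{DV} found an example of order~$9$, and Dr\'apal and
Lison\v{e}k \cite{DL} obtained infinitely many examples from nearfields.
Lison\v{e}k \cite{L} then proved the result that we restate as
Theorem~\ref{thm-main} below. Its hardest part is that $\M$ contains all
primes $p\ge13$. The proof in \cite{L} applies the Weil bound to eight
simultaneous conditions on quadratic characters, and it treats the fields of
order below $2.4\cdot10^6$ by about $40$ hours of computation. Independently,
Dr\'apal and Wanless \cite{DW} obtained a larger set of orders. They too
handle primes by the Weil bound and a computer search.

In this paper large primes are reached by induction, and no character sums
appear. A finite verification remains, but it is confined to the fifty fields
in Table~\ref{tab-fields}, each of which requires at most sixteen Legendre
symbols. We prove every other ingredient here, including the existence of an
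example of order~$64$. As a by-product we obtain all large orders
(Corollary~\ref{cor-large}). This covers the orders $2p_1$ and $2p_1p_2$ with
large primes $p_i$, for which existence was suspected in \cite{DW} but left
open.

\subsection{Prolongation}

Products cannot have prime order, so we add points to a product. The
classical way to add a point $\infty$ to a Latin square is
{\em prolongation}: the symbols of a transversal are moved to a new row and
a new column, and $\infty$ is written in the vacated cells (see \cite{S} for
a survey). We prolong a product of order $8m$ along $t$ transversals and
fill the new corner with a quasigroup of order~$t$. Inflating a small square
and adjoining a subsquare in this manner is familiar from Wilson's
construction of orthogonal Latin squares \cite{W}.

The product is that of Dr\'apal and Wanless: Lemmas~\ref{lem-deg}
and~\ref{lem-prod} come from \cite[Section~2]{DW}. The small examples are the
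quasigroups $L_{a,b}$ used in both \cite{L} and \cite{DW}, and
Proposition~\ref{prop-field} is a special case of the analysis in
\cite[Section~3]{DW}. The new ingredient is that a well chosen prolongation
creates no associative triples apart from the constant ones.

\section{Constructions}

\begin{lemma}
\label{lem-deg}
Let $(x,y,z)$ be a non-constant associative triple in an idempotent
quasigroup. Then $x\ne y$, $y\ne z$, $xy\ne z$ and $x\ne yz$.
\end{lemma}
\begin{proof}
If $x=y$, then $xz=x(xz)$, so $xz=z=zz$ and $x=z$. If $x=yz$, then
$(xy)z=xx=yz$, so $xy=y$ and we are in the previous case. The other two
cases are mirror images.
\end{proof}

Let $(U,*)$ be an idempotent quasigroup. Let $(A,+)$ be an abelian group
with $|A|\ge|U|$ that also carries a \maq\ operation~$\cdot\,$. Choose
distinct elements $e_u\in A$ for $u\in U$, and define on $U\times A$
\begin{equation}
\label{eq-prod}
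(u,x)(v,y)=
\begin{cases}
(u,\;x\cdot y) &\mbox{if $u=v$,}\\
(u*v,\;x+y+e_u) &\mbox{if $u\ne v$.}
\end{cases}
\end{equation}

\begin{lemma}
\label{lem-prod}
Formula (\ref{eq-prod}) defines a \maq. In particular, if $r\in\M$ and
$s\le r$, $s\neq2$, then $rs\in\M$.
\end{lemma}
\begin{proof}
The operation is clearly that of an idempotent quasigroup. If
$((u,x),(v,y),(w,z))$ is associative, then so is $(u,v,w)$. If $u=v=w$, then
$x=y=z$. Otherwise, by Lemma~\ref{lem-deg}, all four products use the second
line of (\ref{eq-prod}). Comparing second coordinates gives $e_{u*v}=e_v$,
hence $u=v$, contrary to that lemma.

Idempotent quasigroups exist for all orders $s\ne2$. For odd $s$ take
$(u+v)/2$ on $\Z_s$; for even $s$ prolong the example of order $s-1$ along
the cells $(u,u+1)$.
\end{proof}

We shall prolong (\ref{eq-prod}) above a transversal of $U$. The next
definition lists what is required of that transversal.

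\begin{definition}
\label{def-template}
Let $\tau$ be a fixed-point-free permutation of the idempotent quasigroup
$(U,*)$ such that $\rho u=u*\tau u$ also defines a permutation. Put
$\lambda=\rho\tau^{-1}$. We call $(U,*,\tau)$ a {\em template} if, for all
$u,v,w\in U$,
\[
\begin{array}{llll}
\rm(T1)& \lambda v*w\ne\lambda(v*w),\quad&
\rm(T4)& \lambda w\ne u*(\tau u*w)\ \mbox{ if } w\ne\tau u,\\
\rm(T2)& \rho u*w\ne u*\lambda w,&
\rm(T5)& (u*v)*\tau v\ne\rho u\ \mbox{ if } u\ne v,\\
\rm(T3)& \rho(u*v)\ne u*\rho v,&
\rm(T6)& v*\tau(u*v)\ne\tau u\ \mbox{ and }\ \rho^2u\ne\tau u.
\end{array}
\]
A template is {\em strong} if also $\rho\lambda v\ne\lambda\rho v$ for all $v$.
\end{definition}

Note that $\rho$ and $\lambda$ have no fixed points, since $u*\tau u$
differs from both $u$ and $\tau u$.

\begin{theorem}
\label{thm-prolong}
Let $(U,*,\tau)$ be a template, and let $A$ be as above and of odd order.
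Let $T\subseteq A$ with $|T|\in\M$, and let $\pi$ be a permutation of $T$
such that for all $c\in T$ and all distinct $x,y\in A$
\begin{equation}
\label{eq-H}
x\cdot y\ne 2x-y+(\pi c-c),\qquad x\cdot y\ne 2y-x-(\pi c-c).
\end{equation}
If the template is strong, or if $T=\{0\}$, then $|U||A|+|T|\in\M$.
\end{theorem}
\begin{proof}
Adjoin to $U\times A$ a {\em new} point $\infty_c$ for each $c\in T$, and
let the new points form a \maq. For all $u\in U$, $x\in A$ and $c\in T$ put
\begin{align*}
(u,x)(\tau u,x+c)&=\infty_{\pi c},\\
(u,x)\,\infty_c=\infty_c\,(\tau u,x+c)&=(\rho u,\;2x+c+e_u),
\end{align*}
and keep (\ref{eq-prod}) in all other cells. The value in the second line
is the one displaced by the first, so the old rows and columns remain
permutations. The new rows and columns are permutations because $\rho$ and
$x\mapsto2x$ are bijective. Thus we have an idempotent quasigroup.

Suppose that $(XY)Z=X(YZ)=F$, and let $N$ record which of the six terms
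$X,Y,Z,XY,YZ,F$ are new. If none is, or all are, then $X=Y=Z$ by
Lemma~\ref{lem-prod} or by our choice of the operation on the new points.
We rule out everything else. The four products involve the triples
\[
\{X,Y,XY\},\quad \{Y,Z,YZ\},\quad \{XY,Z,F\},\quad \{X,YZ,F\},
\]
and if two members of a triple are new then so is the third. Hence $N$ is
one of these triples, or a single term, or one of the three pairs that lie
in no triple.

Let $u,v,w$ be the first coordinates of $X,Y,Z$, where these are old.
Multiplying by a new point acts on first coordinates as $\lambda$ from the
left and as $\rho$ from the right. A product of old points can be new only
if their first coordinates have the form $u',\tau u'$. These rules give
Table~\ref{tab-cases}, which leaves three cases.

\begin{table}[H]
\begin{center}
\begin{tabular}{lll}
\hline
$N$ & first coordinates & contradicts\\
\hline
$X$ & $\lambda v*w=\lambda(v*w)$ & (T1)\\
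$Y$ & $\rho u*w=u*\lambda w$ & (T2)\\
$Z$ & $\rho(u*v)=u*\rho v$ & (T3)\\
$XY$ & $v=\tau u$, \ $\lambda w=u*(v*w)$ & (T4), unless $v=w$\\
$YZ$ & $w=\tau v$, \ $(u*v)*w=\rho u$ & (T5), unless $u=v$\\
$F$ & $w=\tau(u*v)$, \ $v*w=\tau u$ & (T6)\\
$Y,F$ & $w=\tau\rho u$, \ $\lambda w=\tau u$ & (T6)\\
$XY,YZ$ & $v=\tau u$, \ $w=\tau v$, \ $\lambda w=\rho u$ & $\tau u\ne u$\\
$X,Z$ & $\rho\lambda v=\lambda\rho v$ & strength, if assumed\\
a triple & $\lambda$ or $\rho$ has a fixed point & the note above\\
\hline
\end{tabular}
\end{center}
\caption{Associative triples that involve new points.}
\label{tab-cases}
\end{table}

Let $N=\{XY\}$ with $X=(u,y-c)$, $Y=(\tau u,y)$, $Z=(\tau u,z)$ and $c\in T$.
Here $y\ne z$, as otherwise $F=XY$ would be new. The second coordinates give
$2z-\pi c=y-c+y\cdot z$, contrary to (\ref{eq-H}).

Let $N=\{YZ\}$ with $X=(u,x)$, $Y=(u,y)$, $Z=(\tau u,y+c)$ and $c\in T$.
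Likewise $x\ne y$, and $x\cdot y+y+c=2x+\pi c$, contrary to (\ref{eq-H}).

Finally let $N=\{X,Z\}$ and $T=\{0\}$. Write $Y=(v,y)$ and
$v'=\tau^{-1}v$. The equation $\rho\lambda v=\lambda\rho v$ says that
$\lambda v=\tau^{-1}\rho v$. The two second coordinates are therefore
$4y+2e_{v'}+e_{\lambda v}$ and $4y+2e_v+e_{\lambda v}$, and they differ.
\end{proof}

\begin{lemma}
\label{lem-templates}
There exist a template of order $7$ and a strong template of order~$8$.
\end{lemma}
\begin{proof}
On $\Z_7$ take $u*v=5u+3v$ and $\tau u=u+1$, so that $\rho u=u+3$ and
$\lambda v=v+2$. The differences between the two sides in (T1)--(T6) are, in
order, $1$, $2$, $1$, $\tau u-w$, $3(u-v)$, $2$ and $5$.

On the quaternion group $\{\pm1,\pm i,\pm j,\pm k\}$, where $ij=k$, take
$u*v=u\,\varphi(u^{-1}v)$ with $\varphi$ as in Table~\ref{tab-Q8}. This is an
idempotent quasigroup, since $\varphi(1)=1$ and the first two rows of the
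table are permutations. Take $\tau u=uj$, so that $\rho u=-uk$ and
$\lambda v=vi$. Then $\rho^2u=-u\ne\tau u$ and
$\rho\lambda v=vj\ne-vj=\lambda\rho v$. Left multiplications of the group
preserve $*$ and commute with $\tau$. In each remaining condition we may
thus set the alphabetically first variable to $1$ and call the other one~$g$.
The table shows that the two sides agree only in the two permitted places.
\end{proof}

\begin{table}[H]
\[
\begin{array}{ll|rrrrrrrr}
\hline
&g & 1&-1&i&-i&j&-j&k&-k\\
\hline
&\varphi(g) & 1&j&k&i&-k&-i&-j&-1\\
&g^{-1}\varphi(g) & 1&-j&j&-1&i&k&-i&-k\\
\hline
\rm(T1)& i*g & -1&-j&i&k&-i&-k&j&1\\
& \varphi(g)i & i&-k&j&-1&-j&1&k&-i\\
\hline
\rm(T2)& (-k)*g & -i&k&-1&j&-j&1&i&-k\\
& \varphi(gi) & k&i&j&1&-1&-j&-k&-i\\
\hline
\rm(T3)& -\varphi(g)k & -k&-i&1&j&-1&-j&i&k\\
& \varphi(-gk) & -1&-j&-k&-i&i&k&1&j\\
\hline
\rm(T4)& gi & i&-i&-1&1&-k&k&j&-j\\
& \varphi(j*g) & -j&i&1&-i&-k&j&-1&k\\
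\hline
\rm(T5)& \varphi(g)*(gj) & -k&-1&k&1&k&j&-1&-i\\
\hline
\rm(T6)& g*(\varphi(g)j) & -k&-1&k&-1&1&k&-k&1\\
\hline
\end{array}
\]
\caption{The template of order $8$. The right-hand sides of (T5) and (T6)
are $-k$ and $j$.}
\label{tab-Q8}
\end{table}

The template of order $8$ was found by undoing a prolongation in the
nearfield example of order $9$ from \cite{DV,DL}.

It remains to supply starting values. Let $q$ be an odd prime power, let
$\chi$ be the quadratic character of $\F_q$ with $\chi(0)=0$, and put
$\eps=\chi(-1)$. Write $\bar c=1-c$. Let $L_{a,b}$ be $\F_q$ with the
operation $x\cdot y=x+c(y-x)$, where $c=a$ if $y-x$ is a square and $c=b$
otherwise. Put
\[
\begin{array}{lll}
f_1=2a-a^2-b,\quad & f_2=a-b+a\bar ab,\quad & f_3=a^2-b+a\bar ab,\\
f_4=a-b+ab, & f_5=2b-1-ab, & f_6=b^2-a,
\end{array}
\]
and $\chi_i=\chi(f_i)$.

\begin{proposition}
\label{prop-field}
Let $a\ne b$, $\chi(a)=\chi(b)=1$ and $\chi(\bar a)=\chi(\bar b)=-1$.
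Suppose that none of the lists
\begin{equation}
\label{eq-lists}
(-\eps,\chi_1,\chi_2),\quad (1,\eps,\chi_2,\chi_3),\quad
(1,-\eps,\chi_4),\quad (\chi_1,\chi_4,\chi_5,-\chi_6)
\end{equation}
is constant, and that the same is true with $a$ and $b$ interchanged. Then
$L_{a,b}$ is a \maq.
\end{proposition}
\begin{proof}
With $d=y-x$ we have $x\cdot y=x+cd=y-\bar cd$. The map $d\mapsto cd$
preserves $\chi$ and the map $d\mapsto\bar cd$ reverses it. Both are thus
bijective, and $L_{a,b}$ is an idempotent quasigroup.

Suppose that $(x,y,z)$ is a non-constant associative triple. By
Lemma~\ref{lem-deg} the differences
\[
d_1=y-x,\quad d_2=z-y,\quad d_3=z-x\cdot y,\quad d_4=y\cdot z-x
\]
are non-zero. Let $c_i\in\{a,b\}$ be the multiplier applied to $d_i$, so that
\begin{equation}
\label{eq-rule}
c_i=c_j\iff\chi(d_i)=\chi(d_j).
\end{equation}
Since (\ref{eq-rule}) and the hypotheses are symmetric in $a$ and $b$, we may
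assume $c_1=a$. Then $d_3=\bar ad_1+d_2$ and $d_4=d_1+c_2d_2$, and the
associativity equation $ad_1+c_3d_3=c_4d_4$ becomes
\[
(\bar c_4-\bar a\bar c_3)\,d_1=(c_2c_4-c_3)\,d_2.
\]
Both coefficients can vanish only if $(c_2,c_3,c_4)=(b,a,b)$ and $f_1=f_6=0$.
But then $\bar bf_4=\bar af_6+f_1=0$ and $af_5=f_6+bf_1=0$, so the fourth list
is constant. Hence the equation determines $(d_1,d_2,d_3,d_4)$ up to a scalar,
as in Table~\ref{tab-d}. The first four rows violate (\ref{eq-rule}). In the
other four, (\ref{eq-rule}) makes one of the lists (\ref{eq-lists}) constant.
\end{proof}

\begin{table}[H]
\[
\begin{array}{lll}
\hline
c_2,c_3,c_4\quad & d_1:d_2:d_3:d_4 & \mbox{consequence}\\
\hline
a,a,a & -1:1:a:-\bar a & \chi(d_1)\ne\chi(d_4)\\
b,b,a & -1:1:a:-\bar b & \chi(d_1)\ne\chi(d_4)\\
a,b,a & a^2-b:\bar ab:\bar aa^2:f_3\quad & \chi(d_2)=\chi(d_3)\\
b,a,a & -\bar b:\bar a:\bar ab:f_5 & \chi(d_2)=\chi(d_3)\\
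a,a,b & -a\bar b:f_1:f_2:-a\bar a^2 & -\eps=\chi_1=\chi_2\\
a,b,b & -\bar ab:a\bar b:f_2:f_3 & 1=\eps=\chi_2=\chi_3\\
b,b,b & -b:a:f_4:-\bar ab & 1=-\eps=\chi_4\\
b,a,b & f_6:f_1:\bar bf_4:af_5 & \chi_1=\chi_4=\chi_5=-\chi_6\\
\hline
\end{array}
\]
\caption{Associative triples in $L_{a,b}$.}
\label{tab-d}
\end{table}

\section{Applying the prolongation}

Every pair $(a,b)$ in Table~\ref{tab-fields} satisfies
Proposition~\ref{prop-field}, so every $q$ listed there lies in~$\M$. This is
checked by substitution. For instance, for $q=13$ the values $(f_1,\dots,f_6)$
are $(1,5,11,8,3,0)$, and after interchanging $a$ and $b$ they are
$(12,11,5,7,4,0)$. Both have characters $(1,-1,-1,-1,1,0)$, so no list is
constant. For $q=p^2$ the character of an element is the Legendre symbol of
its norm.

\begin{table}[H]
\begin{center}
\small
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|*{16}{r}}
\hline
$q$&13&17&19&23&29&31&37&41&43&47&53&59&61&67&71&73\\
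$a$&3&4&5&3&4&5&7&4&10&3&6&4&3&10&16&6\\
$b$&9&8&6&9&16&20&9&16&17&8&13&21&22&16&19&18\\
\hline
$q$&79&83&89&97&101&103&107&109&127&131&139&151&157&163&167\\
$a$&5&4&4&6&9&8&12&3&17&5&7&10&16&10&9\\
$b$&22&28&20&11&13&9&14&9&18&13&30&11&19&16&12\\
\hline
$q$&173&179&181&191&199&211&227&263&269&281&283&293&307&311&317\\
$a$&4&5&9&5&8&5&4&12&4&7&16&4&7&3&4\\
$b$&29&17&11&6&9&20&11&17&16&16&25&14&25&8&23\\
\hline
\end{tabular}

\medskip
\setlength{\tabcolsep}{8pt}
\begin{tabular}{c|cccc}
\hline
$q$&9&25&49&121\\
$\theta^2$&$-1$&$2$&$-1$&$-1$\\
$a$&$\theta$&$\theta-1$&$5+2\theta$&$7+2\theta$\\
$b$&$-\theta$&$1-\theta$&$5-2\theta$&$7-2\theta$\\
\hline
\end{tabular}
\end{center}
\caption{Starting values. In the lower part $\F_{p^2}=\F_p(\theta)$.}
\label{tab-fields}
\end{table}

No $a$ or $b$ in the table equals $-1$ or $2$. These quasigroups therefore
satisfy (\ref{eq-H}) when $\pi$ is the identity. Taking $A=\F_9$, $T=\{0\}$
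and the template of order $7$ in Theorem~\ref{thm-prolong}, we get
\begin{equation}
\label{eq-64}
64=7\cdot9+1\in\M.
\end{equation}

\begin{proposition}
\label{prop-step}
Let $r,t\in\M$ with $r$ odd, and let $m=rs$ with $s\le r$ and $t\le m$. Then
$8m+t\in\M$ in each of the following cases:\\
(i) $r$ is listed in Table~\ref{tab-fields} and $\gcd(s,6)=1$;\\
(ii) $s=3$ and $t>1$.
\end{proposition}
\begin{proof}
Give $A=\Z_s\times B$ the operation of Lemma~\ref{lem-prod}, where
$u*v=(u+v)/2$ on $\Z_s$ and $B$ is an abelian group carrying a \maq\ of
order~$r$. Since $m\ge9$, we can apply Theorem~\ref{thm-prolong} with the
strong template of order $8$ once we have $T$ and $\pi$ satisfying
(\ref{eq-H}) with $|T|=t$. If $x,y\in A$ have first coordinates $u,v$, then
$x\cdot y-(2x-y)$ and $x\cdot y-(2y-x)$ have first coordinates $\pm3(v-u)/2$.

In case (i) take $B=L_{a,b}$ from the table, any $T$, and $\pi$ the identity.
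A failure of (\ref{eq-H}) would force $u=v$, and so would be a failure
in~$B$.

In case (ii) these first coordinates vanish, so it suffices that $\pi c$ and
$c$ always have different first coordinates. List $A$ so that the first
coordinates run $0,1,2,0,1,2,\dots$, and let $T$ consist of the first $t$
elements. Cut $T$ into consecutive blocks of length $2$ or $3$, and let $\pi$
permute each block cyclically.
\end{proof}

Let $E$ consist of $99$ and the divisors of $1155=3\cdot5\cdot7\cdot11$ other
than~$1$:
\[
E=\{3,5,7,11,15,21,33,35,55,77,99,105,165,231,385,1155\}.
\]

\begin{theorem}
\label{thm-odd}
Every odd positive integer $n\notin E$ lies in $\M$.
\end{theorem}
\begin{proof}
We use induction on $n$, and we may assume $n>1$. Suppose first that $n$ is
composite. If its largest prime factor is at least $13$, start from that
prime. If not, start from the largest of $9,25,49,121$ that divides $n$; there
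is one since $n\nmid1155$. Now multiply by the remaining prime factors in
increasing order, using Lemma~\ref{lem-prod}. Its condition $s\le r$ could
fail only for $n=99$.

Let $n\ge13$ be a prime not in Table~\ref{tab-fields}. We write $n=8m+t$ as in
Proposition~\ref{prop-step}. In each case $t$ will be odd and outside $E$,
hence in $\M$ by induction.

{\em Case $n<333$.} The primes in question, with a suitable $m$, are these.
\begin{center}
\small
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|c|c|c|c|c|c|c|c|c}
$n$&113&137, 149&193, 197&223&229, 233, 239, 241&251, 257&271, 277&313&331\\
\hline
$m$&13&17&23&25&27&29&31&37&39
\end{tabular}
\end{center}

{\em Case $333\le n\le1557$.} Choose $t\in\{17,19,23,25,27,29,31,37\}$ with
$t\equiv n-8\pmod{16}$. Then $m=(n-t)/8$ is odd and $37\le m\le191$. Every odd
number in this range has the form $rs$ required in (i) or (ii), except for
\[
55,\ 77,\ 99,\ 105,\ 113,\ 137,\ 149,\ 165.
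\]
(Use (i) for $45$, $63$ and the numbers prime to $3$, and (ii) for the rest.)
If $m$ is one of the exceptions, then $m-2$ and $m-4$ are not. In that event
replace $(m,t)$ by $(m-4,t+32)$ if $t\le19$, and by $(m-2,t+16)$ otherwise.
The new $t$ lies between $39$ and $53$ and does not exceed the new~$m$.

{\em Case $n>1557=9\cdot173$.} There are two integers $t$ with
$79\le t\le173$ and $t\equiv n-24\pmod{48}$. Neither is divisible by $3$, so
neither is in~$E$. The corresponding numbers $r=(n-t)/24$ are consecutive odd
numbers with $3r>173$. At least one of them is outside $E$, hence in $\M$, and
(ii) applies.
\end{proof}

\section{Main Result}

Let $\nu_p(n)$ denote the exponent of the prime $p$ in the factorization
of~$n$.

\begin{theorem}[Lison\v{e}k \cite{L}]
\label{thm-main}
Suppose that the positive integer $n$ satisfies $\nu_p(n)\ne1$ for each
$p\in\{3,5,7,11\}$, and that $\nu_2(n)$ is an even number other than $2$
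and~$4$. Then there is a \maq\ of order~$n$.
\end{theorem}
\begin{proof}
Every element of $E$ has $\nu_p=1$ for some $p\in\{3,5,7,11\}$. Hence the odd
part of $n$ lies in $\M$ by Theorem~\ref{thm-odd}. The factor $2^{\nu_2(n)}$ is
$1$ or $64\cdot4^k$ with $k\ge0$, so it lies in $\M$ by (\ref{eq-64}) and
Lemma~\ref{lem-prod}. Multiply the larger of these two factors by the smaller,
again by Lemma~\ref{lem-prod}.
\end{proof}

The same tools reach the remaining large even orders. We have not tried to
lower the bound.

\begin{corollary}
\label{cor-large}
There is a \maq\ of every order $n\ge43650$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm-odd} we may assume that $n$ is even. Choose
$s\equiv n-24\pmod{48}$ with $4\le s\le50$. Then $t=97s\le4850$ lies in $\M$ by
Lemma~\ref{lem-prod}. The number $r=(n-t)/24$ is an odd integer with
$3r\ge4850$, so $r\in\M$, and Proposition~\ref{prop-step}(ii) applies.
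\end{proof}

\end{document}
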